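\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{\textbf{Commuting Hamiltonians and multi-time Hamilton--Jacobi
equations from one minimax inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Cardin and Viterbo on
commuting Hamiltonians. The first says that vanishing of the Poisson bracket
survives uniform limits. We obtain it from a finite-dimensional minimax of a
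Riemann sum of the action. The only topological fact used is that a sphere does
not bound in the complement of its centre.

The second says that $C^0$-commuting Hamiltonians define a unique variational
solution of the multi-time Hamilton--Jacobi equation. It follows from the same
inequality and one integration by parts.
\end{abstract}

\section{Introduction}

Consider, for $t\in\R^d$ and $x\in\R^n$, the overdetermined system
\begin{equation}\tag{MHJ}
\partial_{t_j}u+H_j(t,x,\partial_xu)=0\quad(1\le j\le d),\qquad u(0,x)=f(x).
\end{equation}
Write $z=(q,p)$, $X_G=(\partial_pG,-\partial_qG)$ and $\{F,G\}=dF(X_G)$. The
classical compatibility condition for (MHJ) is the vanishing of
\[
\Omega_{ij}=\{H_i,H_j\}+\partial_{t_j}H_i-\partial_{t_i}H_j .
\]
Lions and Rochet \cite{LR}, then Barles and Tourin \cite{BT}, constructed
viscosity solutions for Hamiltonians convex in $p$. Without convexity these may
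fail to exist \cite{DZ}. Cardin and Viterbo \cite{CV} used variational
solutions instead, and weakened the compatibility condition as follows.

\begin{definition}
Two continuous functions $H,K$ on a cotangent bundle \emph{$C^0$-commute} if
they are uniform limits of $C^1$ functions $H_\nu,K_\nu$ with
$\{H_\nu,K_\nu\}\to0$ uniformly. Hamiltonians $H_1,\dots,H_d$ depending on $t$
\emph{$C^0$-commute} if there are $C^1$ functions $H_j^\nu$ with
$H_j^\nu\to H_j$ and $\Omega^\nu_{ij}\to0$, uniformly for bounded $t$.
\end{definition}

Here are their two theorems. We state the first in the sharper form found by
Entov and Polterovich \cite{EP}, and we require $C^1$ regularity instead of
$C^{1,1}$.

\begin{theorem}\label{rigid}
Let $N$ be a manifold without boundary. Let $H,K,H_\nu,K_\nu$ be compactly
supported $C^1$ functions on $T^*N$, with $H_\nu\to H$ and $K_\nu\to K$
uniformly. Then
\[
\sup\{H,K\}\le\liminf_{\nu\to\infty}\ \sup\{H_\nu,K_\nu\}.
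\]
In particular, if $\{H_\nu,K_\nu\}\to0$ uniformly, then $\{H,K\}=0$.
\end{theorem}

\begin{theorem}\label{multi}
Let $H_1,\dots,H_d$ be continuous functions on $\R^d\times T^*\R^n$ such that,
locally uniformly in $t$,
\begin{enumerate}
\item[(1)] they are Lipschitz in $z$ on the ball of radius $r$, with constant
$O(1+r)$;
\item[(2)] they vanish for large $|q|$;
\item[(3)] they $C^0$-commute.
\end{enumerate}
Then, for every continuous $f$, exactly one function $u$ is a variational
solution of each equation of {\rm(MHJ)}. If the $H_j$ are convex in $p$, then
$u$ is a viscosity solution of each equation for positive times.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Compact support is the setting in which Theorem~\ref{rigid} is proved in
\cite{CV}. Appendix~\ref{app} replaces it by completeness of the flows of the
$K_\nu$. Some such assumption is necessary \cite{Bu}.
\item The proof in \cite{CV} uses the flows and variational solutions of the
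approximants $H_j^\nu$. Accordingly, in (3) we take approximants satisfying
(1) and (2), with constants that may depend on $\nu$. Remark~\ref{complete}
replaces (1), for the approximants, by completeness of their flows. Variational
solutions of (MHJ) are recalled in Definition~\ref{defvar}.
\item We do not treat the variants in \cite{CV} that concern $S$-commutation or
equations depending on $u$.
\end{enumerate}
\end{remarks}

\subsection{Earlier proofs, and what is borrowed}

The proof of Theorem~\ref{rigid} in \cite{CV} rests on the nondegeneracy of a
spectral metric, and so on the existence and uniqueness theory of generating
functions. The proof in \cite{EP} rests on McDuff's results on geodesics of
Hofer's metric. The shortest argument we know is Buhovsky's \cite{Bu}, which
reduces the theorem to the positivity of displacement energy. The last two
proofs cover all symplectic manifolds, whereas ours, like that of \cite{CV}, is
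for cotangent bundles. In dimension two there is a topological proof by
Zapolsky \cite{Za}.

The proof below replaces none of these results by a citation. It needs no
metric on the Hamiltonian group, no symplectic invariance, and no flow of any
Hamiltonian. We run the Hamiltonian $H\,dt_1+K\,dt_2$ around a circle of radius
$r$ in the plane of the two times. This changes a minimax of the action by
$\pi r^2$ times an average of $\{H,K\}$, while the minimax itself is visibly
continuous for the uniform norm.

The ingredients have well-known sources. The discrete action is a first-order
version of Chaperon's broken geodesics \cite{Ch1}, and selecting a solution by
minimax is due to Sikorav and Chaperon \cite{Ch2}. Lemma~\ref{deform} is a form
of the standard rule for varying a minimax; compare \cite{V,R}. The passage
from $\R^n$ to $N$ is Chekanov's trick \cite{Br}. The integration by parts is
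the usual curvature formula for two-parameter families of Hamiltonians; compare
\cite{Ba}. For Tonelli Hamiltonians, actions along different paths of times
were compared in \cite{Zav}. Our contribution is to apply the curvature formula
directly to the discrete minimax, which makes the intermediate theory
unnecessary.

\subsection{Organization of the paper}

Section~\ref{prelim} proves the minimax inequality, and Section~\ref{auto}
deduces Theorem~\ref{rigid}. These two sections are self-contained.
Section~\ref{mt} proves Theorem~\ref{multi}, quoting only the standard
construction that defines variational solutions. The appendix treats the
non-compact case. Throughout, $\|\cdot\|$ is the supremum norm.

\section{Preliminary material}\label{prelim}

\subsection{A minimax and its variation}

For $\xi=(v,p)\in\R^\ell\times\R^\ell$ let $Q(\xi)=v\cdot p$, and let
$\Sigma_R$ be the sphere $\{(-p,p):|p|=R\}$. If $S-Q$ is Lipschitz, put
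\[
c(S)=\inf\{a:\ \Sigma_R\text{ bounds in }\{S\le a\}\text{ for all large }R\},
\]
using reduced homology over a fixed field. Then
\begin{equation}\label{finite}
-\infty<\inf_{v=p}S\ \le\ c(S)\ \le\ \sup_{v=-p}S<+\infty .
\end{equation}
The upper bound holds because $\Sigma_R$ bounds a disc in $\{v=-p\}$. For the
lower bound, suppose that $\{S\le a\}$ misses $\{v=p\}$. Then
$(v,p)\mapsto p-v$ maps it into $\R^\ell\setminus\{0\}$, and maps $\Sigma_R$
homeomorphically onto a sphere centred at $0$, which does not bound there.
In particular $c(Q)=0$. Since $c$ is monotone and commutes with adding
constants,
\begin{equation}\label{lipS}
|c(S)-c(S')|\le\|S-S'\|.
\end{equation}

\begin{lemma}\label{deform}
Let $S_\lambda(\xi)$ be $C^1$ on $[0,1]\times\R^{2\ell}$, with
$|\nabla(S_\lambda-Q)|\le C$ and $|\partial_\lambda S_\lambda|\le C(1+|\xi|)$.
Let $\delta$ be continuous. If $\partial_\lambda S_\lambda\le\delta(\lambda)$
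at every critical point of every $S_\lambda$, then
$c(S_1)-c(S_0)\le\int_0^1\delta$.
\end{lemma}

\begin{proof}
Subtract $\int_0^\lambda(\delta+\eta)$ from $S_\lambda$, with $\eta>0$
arbitrary. We may then assume that $\partial_\lambda S_\lambda<0$ at critical
points, and we must show $c(S_1)\le c(S_0)$.

At each $(\lambda,\xi)$ some vector $V$ satisfies
\[
\partial_\lambda S_\lambda+\nabla S_\lambda\cdot V<0 :
\]
take $0$ at a critical point, and a large multiple of $-\nabla S_\lambda$
elsewhere. Since $|\nabla S_\lambda|\ge|\xi|-C$, a vector of fixed length
suffices for large $|\xi|$. The condition is open in $(\lambda,\xi)$ and convex
in $V$. So a partition of unity gives a bounded smooth field $V(\lambda,\xi)$
satisfying it everywhere. Its flow $\theta_\lambda$ maps $\{S_0\le a\}$ into
$\{S_\lambda\le a\}$.

If $\Sigma_R$ bounds in $\{S_0\le a\}$, then $\theta_1(\Sigma_R)$ bounds in
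$\{S_1\le a\}$. The homotopy $\theta_\lambda(\Sigma_R)$ stays within $\|V\|$ of
$\Sigma_R$, so it lies in $\{S_1\le a\}$ for large $R$. Hence $\Sigma_R$ bounds
there too.
\end{proof}

Reversing $\lambda$ gives the same statement with the inequalities involving
$\delta$ reversed.

\subsection{The discrete action}

Fix $x\in\R^n$ and $f\in C^1(\R^n)$ with $df$ bounded. Let $h(s,z)$ be
continuous on $[0,1]\times\R^{2n}$ and uniformly Lipschitz in $z$. With
$s_i=i/m$ and $q_m=x$, set
\begin{equation}\label{action}
S=f(q_0)+\sum_{i=0}^{m-1}\Bigl(p_i\cdot(q_{i+1}-q_i)
-\frac1m\,h(s_i,q_{i+1},p_i)\Bigr).
\end{equation}
In the variables $v_i=q_{i+1}-q_i$ and $p_i$, the function $S-Q$ is Lipschitz.
Write $c_m(h)=c(S)$. If $h$ is $C^1$ in $z$, the critical points of $S$ are the
solutions of the Euler scheme
\begin{equation}\label{euler}
p_0=df(q_0),\qquad z_{i+1}-z_i=\frac1m X_h(s_i,q_{i+1},p_i),\qquad q_m=x,
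\end{equation}
in which the last step defines $p_m$. If $|\partial_qh|\le C(1+|p|)$, they
satisfy
\begin{equation}\label{bound}
1+|p_i|\le(1+\|df\|)(1+C/m)^i\le P:=(1+\|df\|)e^C .
\end{equation}

\begin{lemma}\label{local}
Two Lipschitz Hamiltonians that satisfy $|\partial_qh|\le C(1+|p|)$ and agree
for $|p|\le P$ have the same $c_m$.
\end{lemma}

\begin{proof}
If they are $C^1$ in $z$, join them by a segment. By \eqref{bound},
$\partial_\lambda S=0$ at all critical points, so Lemma~\ref{deform} applies.
In general, mollify in $z$ and use \eqref{lipS}. The margin $|p_i|\le P-1$
absorbs the small change in the constants.
\end{proof}

Call a continuous $h$ \emph{admissible} if it is locally Lipschitz in $z$ and,
for some $C$,
\[
h=0\ \text{ for }|q|\ge C,\qquad|\nabla_zh|\le C(1+|p|)\ \text{ a.e.}
\]
For such $h$ put $c_m(h)=c_m(\rho h)$, where $\rho(p)\in[0,1]$ is smooth,
compactly supported and equal to $1$ for $|p|\le P$. By Lemma~\ref{local} the
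choice of $\rho$ is irrelevant. Define
\[
u(h)=u(h,f;x)=\limsup_{m\to\infty}c_m(h).
\]
For $h=0$ all critical points have $q_0=x$, so Lemma~\ref{deform}, applied to
the initial data $\lambda f$, gives $c_m(0)=f(x)$. By \eqref{lipS}, $u(h)$ is
therefore finite, and
\begin{equation}\label{lip}
u(0)=f(x),\qquad|u(h)-u(h')|\le\|h-h'\|.
\end{equation}

A \emph{chord} of $h$ is a solution of $\dot z=X_h(s,z)$ on $[0,1]$ with
$p(0)=df(q(0))$ and $q(1)=x$. The next statement is the inequality of the
title.

\begin{proposition}\label{key}
Let $h_\lambda$, $0\le\lambda\le1$, be admissible with a common constant, and
let $h_\lambda$, $\partial_\lambda h_\lambda$, $\nabla_zh_\lambda$ be
continuous in $(\lambda,s,z)$. Let $\delta$ be continuous. If
\[
-\int_0^1\partial_\lambda h_\lambda(s,z(s))\,ds\le\delta(\lambda)
\]
for every $\lambda$ and every chord $z$ of $h_\lambda$, then
$u(h_1)-u(h_0)\le\int_0^1\delta$. The same holds with both inequalities
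reversed.
\end{proposition}

\begin{proof}
Fix $\eta>0$, and let $S_\lambda$ be the action \eqref{action} of
$\rho h_\lambda$. By Lemma~\ref{deform} it suffices to show that, for large
$m$, we have $\partial_\lambda S_\lambda\le\delta(\lambda)+\eta$ at all
critical points.

Otherwise choose critical points violating this, with $m\to\infty$ and
$\lambda\to\lambda_*$. By \eqref{bound} they lie where $\rho=1$. So they solve
\eqref{euler} for $h_\lambda$, and the polygons through the points $(s_i,z_i)$
are uniformly bounded and uniformly Lipschitz. By Ascoli's theorem a
subsequence converges uniformly to a curve $z$. Summing \eqref{euler} and
passing to the limit shows that $z$ is a chord of $h_{\lambda_*}$. Moreover
\[
\partial_\lambda S_\lambda
=-\frac1m\sum_i\partial_\lambda h_\lambda(s_i,q_{i+1},p_i)
\longrightarrow-\int_0^1\partial_\lambda h_{\lambda_*}(s,z(s))\,ds
\le\delta(\lambda_*),
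\]
a contradiction. For the last assertion, reverse $\lambda$.
\end{proof}

\section{Autonomous Hamiltonians and the proof of Theorem \ref{rigid}}
\label{auto}

\subsection{The Euclidean case}

Let $a(s)=\sin2\pi s$ and $b(s)=1-\cos2\pi s$. The circle $(a,b)$ starts and
ends at the origin. The function $ab'-ba'=2\pi(1-\cos2\pi s)$ is nonnegative
and has integral $2\pi$. For admissible autonomous $F,G$ of class $C^1$ and
$r>0$, put
\[
h=r\,(a'F+b'G),\qquad u_r(F,G)=u(h)-f(x).
\]

\begin{lemma}\label{circle}
If $\alpha\le\{F,G\}\le\beta$ along all chords of $\lambda h$,
$0\le\lambda\le1$, then
\[
\pi r^2\alpha\le u_r(F,G)\le\pi r^2\beta .
\]
\end{lemma}

\begin{proof}
Along a chord of $\lambda h$ we have $\dot F=\lambda rb'\{F,G\}$ and
$\dot G=-\lambda ra'\{F,G\}$. Integration by parts gives
\[
-\int_0^1h\,ds=r\int_0^1(a\dot F+b\dot G)\,ds
=\lambda r^2\int_0^1(ab'-ba')\{F,G\}\,ds .
\]
This lies between $2\pi\lambda r^2\alpha$ and $2\pi\lambda r^2\beta$. Apply
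Proposition~\ref{key} to $h_\lambda=\lambda h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid} for $N=\R^n$]
We only use that the four functions are admissible. Fix a point
$z_*=(x,p_*)$ and take $f(q)=p_*\cdot q$. Chords then satisfy $p(0)=p_*$ and
$q(1)=x$. For the pair $(H,K)$ and $r\le1$ their speed is $O(r)$, by Gronwall's
lemma. So they stay in a ball $B_r$ of radius $O(r)$ about $z_*$.

Put $\eps_\nu=\|H-H_\nu\|+\|K-K_\nu\|$. Lemma~\ref{circle}, then \eqref{lip},
then Lemma~\ref{circle} again give
\begin{equation}\label{chain}
\inf_{B_r}\{H,K\}\le\frac{u_r(H,K)}{\pi r^2}
\le\frac{u_r(H_\nu,K_\nu)}{\pi r^2}+\frac{2\eps_\nu}r
\le\sup\{H_\nu,K_\nu\}+\frac{2\eps_\nu}r .
\end{equation}
Let $\nu\to\infty$, then $r\to0$. This proves the inequality, since $z_*$ is
arbitrary. Applying it also to $(K,H)$ gives the last assertion.
\end{proof}

\subsection{General cotangent bundles}\label{embed}

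Embed $N$ as a closed submanifold of some $\R^n$. Let $\pr$ be the
nearest-point projection of a tubular neighbourhood of width at most $1$. Let
$\chi(q)\in[0,1]$ be smooth, supported in this neighbourhood, and equal to $1$
on $N$. Extend each compactly supported $F\in C^1(T^*N)$ by
\[
\tilde F(q,p)=\chi(q)\,F\bigl(\pr q,\ p|_{T_{\pr q}N}\bigr).
\]
This extension is linear, admissible, and does not increase the supremum norm.

The vector $\partial_p\tilde F$ lies in $T_{\pr q}N$, which is orthogonal to
$q-\pr q$. So the distance from $q$ to $N$ is constant along the trajectories
of any time-dependent combination of such extensions. If $x\in N$, all chords
therefore stay in $\{q\in N\}$.

Take local coordinates $(y,y')$ in which $N=\{y'=0\}$, with momenta
$(\eta,\eta')$. On $\{y'=0\}$ we have $\tilde F=F(y,\eta)$, so
$\partial_{\eta'}\tilde F=0$ there. Hence chords project to trajectories in
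$T^*N$, and
\[
\{\tilde F,\tilde G\}(q,p)=\{F,G\}(q,p|_{T_qN})\qquad(q\in N).
\]
Lemma~\ref{circle} only sees the bracket along chords. So \eqref{chain}, applied
to the extensions, holds with the infimum and supremum taken over points with
$q\in N$. This proves Theorem~\ref{rigid}.\qed

\begin{remark}
If $H,K$ are smooth and $\{H,K\}$ is maximal at $z_*$, the left side of
\eqref{chain} is $\max\{H,K\}-O(r^2)$. Taking $r=\eps_\nu^{1/3}$ recovers, on
cotangent bundles, Buhovsky's rate $\eps_\nu^{2/3}$ \cite{Bu}.
\end{remark}

\section{Multi-time equations and the proof of Theorem \ref{multi}}\label{mt}

\subsection{Variational solutions}

We first check that $u(h,f;x)$ is the usual variational solution. Let $h$ be
admissible, and let $f$ be smooth with $df$ bounded. Put
$h^s(s',z)=s\,h(ss',z)$ and
\[
w(s,x)=u(h^s,f;x).
\]
Let $w_m(s_i,x)=c_i(h^{s_i})$ be the minimax of the action \eqref{action}
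stopped after $i$ steps, with $q_i=x$, and let $w_m(0,\cdot)=f$.

\begin{lemma}\label{ident}
The function $w$ is continuous, and it is the variational solution of
$\partial_sw+h(s,x,\partial_xw)=0$, $w(0,\cdot)=f$. Moreover
$w_m(s_i,x)-w(s_i,x)\to0$ uniformly in $i$ and $x$.
\end{lemma}

\begin{proof}
After truncation, $h^s$ depends continuously on $s$ in the supremum norm, and
\eqref{action} is Lipschitz in $x$ for fixed $(v,p)$, uniformly in $m$. This
gives continuity.

Variational solutions for general $h$ are defined by truncation and uniform
approximation. By Lemma~\ref{local} and \eqref{lipS}, we may thus assume that
$h$ is smooth and compactly supported. We recall the construction in this case
(\cite{Ch1,Ch2}; see \cite[\S2]{W} for details).

For large $m$, the flow $(q,p)\mapsto(q',p')$ from time $s_i$ to time $s_{i+1}$
is given by $z'-z=X_{g_i}(q',p)$, where $g_i$ has compact support and
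$g_i=\frac1mh(s_i,\cdot)+O(m^{-2})$ uniformly. Replace $\frac1mh(s_i,\cdot)$ by
$g_i$ in \eqref{action}. The first $i$ steps then form a generating function
$S'$, quadratic at infinity, for the image of the graph of $df$ at time $s_i$.
The variational solution is the level at which the generator of
$H_\ell(\R^{2\ell},\{S'\le-A\})$, $A\gg0$, appears in the sublevels of $S'$. It
does not depend on the subdivision \cite{V,Th}.

By the exact sequence of a pair, this level is $c(S')$. By \eqref{lipS}, it
differs from $w_m(s_i,x)$ by $O(1/m)$. The same comparison for $h^s$ identifies
$w(s,x)$ with the variational solution.
\end{proof}

Next let $f'$ be a second initial datum. If $h=0$ for $|q|\ge C$, then
\begin{equation}\label{data}
|u(h,f;x)-u(h,f';x)|\le\sup\{|f(q)-f'(q)|:\ |q|\le1+\max(C,|x|)\}.
\end{equation}
Indeed, we may truncate and mollify $h$. Read backwards from $q_m=x$, the scheme
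\eqref{euler} moves $q_i$ only inside the support of $h$, by steps $O(1/m)$. So
$q_0$ lies in the indicated ball for large $m$, and Lemma~\ref{deform} applies
to the segment from $f$ to $f'$. By \eqref{data}, $u(h,f;x)$ extends to all
continuous $f$ by locally uniform approximation.

Now let $H_1,\dots,H_d$ satisfy (1) and (2). A smooth path
$\gamma:[0,1]\to\R^d$ starting at $0$ defines the admissible Hamiltonian
\[
h_\gamma(s,z)=\sum_j\gamma_j'(s)\,H_j(\gamma(s),z).
\]
For an ordering $\sigma$ of the axes, let $\gamma$ be the staircase from $0$ to
$t$ that follows the axes in this order, smoothly parametrized by stopping at
the corners. Put $u^\sigma(t,x)=u(h_\gamma,f;x)$. This is continuous in
$(t,x)$, and $u^\sigma(0,\cdot)=f$.

These are the functions $u^\sigma$ of \cite[\S4]{CV}. For smooth data, one
transports the graph of $df$ along the characteristics of the equations in the
order $\sigma$, and obtains a Lagrangian submanifold of $T^*(\R^d\times\R^n)$.
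Its slice over $t$ is the image of that graph under the flow of $h_\gamma$. So
Lemma~\ref{ident} identifies its minimax function with $u^\sigma$, which in
particular does not depend on the parametrization. The submanifold lies in
$\{\tau_j+H_j=0\}$, where $j$ is the last index of $\sigma$ and $\tau_j$ is dual
to $t_j$. Continuous data are handled by uniform limits.

\begin{definition}\label{defvar}
A function is a \emph{variational solution of the $j$-th equation} of (MHJ) if
it equals $u^\sigma$ for an ordering $\sigma$ ending with $j$.
\end{definition}

As in \cite{CV}, the minimax is taken once, at the end. It is not restarted at
the corners, since variational solutions lack the semigroup property \cite{W}.

\subsection{Independence of the path}

\begin{proposition}\label{path}
Under the assumptions of Theorem~\ref{multi}, $u(h_\gamma,f;x)$ depends only on
the endpoint of $\gamma$.
\end{proposition}

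\begin{proof}
By \eqref{data} we may take $f$ smooth with $df$ bounded. Suppose first that the
$H_j$ are $C^1$. Join two paths $\gamma^0,\gamma^1$ with the same ends by
$\gamma=(1-\lambda)\gamma^0+\lambda\gamma^1$, and put
\[
h=\sum_j\partial_s\gamma_j\,H_j(\gamma,z),\qquad
k=\sum_i\partial_\lambda\gamma_i\,H_i(\gamma,z).
\]
Since $k$ vanishes at $s=0$ and $s=1$, its derivative $\partial_sk+\{k,h\}$
along a chord has integral zero. Hence, along every chord,
\[
-\int_0^1\partial_\lambda h\,ds
=\int_0^1\bigl(\partial_sk-\partial_\lambda h+\{k,h\}\bigr)\,ds
=\int_0^1\sum_{i,j}\partial_\lambda\gamma_i\,\partial_s\gamma_j\,
\Omega_{ij}\,ds .
\]
Proposition~\ref{key} gives
\[
|u(h_{\gamma^1})-u(h_{\gamma^0})|\le A\max_{i,j}\|\Omega_{ij}\|,
\]
where $A$ depends only on the two paths, and the norm is taken for $t$ in the
image of the homotopy. In general, apply this to the $H_j^\nu$ and let
$\nu\to\infty$, using \eqref{lip}.
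\end{proof}

Thus all the $u^\sigma$ are one function $u$. This proves existence and
uniqueness in Theorem~\ref{multi}.

\subsection{The convex case}

For a single equation, the agreement of variational and viscosity solutions is
Zhukovskaya's theorem \cite{Zh}. We prove it in the regularity needed here,
using the argument of Barles and Souganidis for monotone schemes \cite{BS}.

\begin{lemma}\label{concave}
If $S-Q$ is Lipschitz and $S$ is concave in $p$, then $c(S)=\inf_v\sup_pS$.
\end{lemma}

\begin{proof}
Suppose that $\sup_pS(v,p)<a$ for some $v$. If $L$ is the Lipschitz constant of
$S-Q$, then
\[
S(v-\eps p,p)\le S(v,p)-\eps|p|^2+L\eps|p|\le S(v,p)+L^2\eps/4 .
\]
So the affine space $\{(v-\eps p,p)\}$ lies in $\{S\le a\}$ for a small
$\eps>0$. Along the straight homotopy from its sphere $|p|=R$ to $\Sigma_R$ we
have $S\le-\eps R^2+O(R)$. Hence $c(S)\le a$.

Suppose instead that $\sup_pS(v,p)>a$ for all $v$. The sets $\{p:S(v,p)>a\}$
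are nonempty and convex, and contain $v$ when $|v|$ is large. A partition of
unity gives a continuous $\bar p(v)$ with $S(v,\bar p(v))>a$, and with
$\bar p(v)=v$ for large $|v|$. The map $(v,p)\mapsto p-\bar p(v)$ shows, as in
\eqref{finite}, that $c(S)\ge a$.
\end{proof}

\begin{proposition}\label{visc}
If $h$ is admissible and convex in $p$, then $w(s,x)=u(h^s,f;x)$ is a viscosity
solution of $\partial_sw+h(s,x,\partial_xw)=0$ for $0<s<1$.
\end{proposition}

\begin{proof}
Viscosity solutions are stable under locally uniform limits, so we may take $f$
smooth with $df$ bounded. Let $\varphi$ be smooth, and let $w-\varphi$ have a
strict local maximum at $(s_*,x_*)$. Choose
$P'>\max(P,|\partial_x\varphi(s_*,x_*)|)$, put $M=C(1+P')$, and set
\[
\bar h(s,q,p)=\min_{|p'|\le P'}\bigl(h(s,q,p')+M|p-p'|\bigr).
\]
This function is Lipschitz in $z$, convex in $p$, and equal to $h$ for
$|p|\le P'$. It satisfies $|\partial_q\bar h|\le C(1+|p|)$. By
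Lemma~\ref{local} we may compute $w_m$ with $\bar h$.

Lemma~\ref{concave} then gives $w_m(s_{i+1},\cdot)=T_iw_m(s_i,\cdot)$, where
\[
T_i\psi(x)=\inf_{|v|\le M}\Bigl(\psi\bigl(x-\tfrac vm\bigr)
+\tfrac1m\,\bar h^*(s_i,x,v)\Bigr)
\]
and $\bar h^*$ is the Legendre transform in $p$. The operator $T_i$ is monotone
and commutes with adding constants. Since $\bar h^{**}=\bar h$, for smooth
$\psi$ we have
\[
T_i\psi(x)=\psi(x)-\tfrac1m\,\bar h(s_i,x,d\psi(x))+O(m^{-2}).
\]
By Lemma~\ref{ident}, $w_m-\varphi$ attains its maximum over the grid, in a
fixed small neighbourhood of $(s_*,x_*)$, at points
$(s_{i+1},x_m)\to(s_*,x_*)$. Monotonicity gives
$\varphi(s_{i+1},x_m)\le\bigl(T_i\varphi(s_i,\cdot)\bigr)(x_m)$. Subtract
$\varphi(s_i,x_m)$, multiply by $m$ and pass to the limit. We obtain
$\partial_s\varphi+h(s_*,x_*,\partial_x\varphi)\le0$ at $(s_*,x_*)$. At a
minimum all these inequalities are reversed.
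\end{proof}

\begin{proof}[End of the proof of Theorem \ref{multi}]
Fix $j$ and a point $t$ with positive coordinates. Take a staircase $\gamma$
with nondecreasing coordinates whose last step is parallel to the $j$-th axis
and passes through $t$ at unit speed. Then $h_\gamma$ is convex in $p$. On that
step the function $w$ of Proposition~\ref{visc} is $u(\gamma(s),x)$, and near
$t$ its equation is the $j$-th equation of (MHJ).
\end{proof}

\appendix
\section{Appendix: the non-compact case}\label{app}

The following is Buhovsky's version \cite{Bu} of Theorem~\ref{rigid}, for
cotangent bundles. The first paragraph of the proof is his argument. The rest
replaces his appeal to displacement energy.

\begin{proposition}
Theorem~\ref{rigid} holds with no assumption on supports, provided each $K_\nu$
is locally $C^{1,1}$ and has a complete flow.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence,
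$\sup\{H_\nu,K_\nu\}\le\beta<\alpha<\{H,K\}(z_*)$ for some $z_*$. Choose $T>0$
and a compact neighbourhood $U$ of $z_*$ with two properties. First,
trajectories of $K$ starting in $U$ stay, up to time $T$, in a compact set where
$\{H,K\}\ge\alpha$. Second, $H$ oscillates on $U$ by less than
$(\alpha-\beta)T/2$. In time $T$, the function $H$ gains at least $\alpha T$
along these trajectories, and at most $\beta T+2\|H-H_\nu\|$ along those of
$K_\nu$. So, for large $\nu$:
\begin{quote}
$(*)$\quad a trajectory of $K$ and a trajectory of $K_\nu$, both starting in
$U$, cannot meet at time $T$.
\end{quote}

Let $\chi_\nu\in[0,1]$ be smooth, compactly supported, and equal to $1$ near all
these trajectories. Put $F=T\chi_\nu K_\nu$ and $G=T\chi_\nu K$, so that
$\|F-G\|\to0$. Let $\kappa\in[0,1]$ be smooth, supported in $U$, and equal to
$1$ near $z_*$. Extend all functions as in Section~\ref{embed}, and take $x$ and
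$f$ as in the proof of Theorem~\ref{rigid}.

Fix continuous functions $\vartheta_i\ge0$ of integral $1$, supported in
$(\frac{i-1}4,\frac i4)$, and write
\[
[F_1,F_2,F_3,F_4]=u\Bigl(\sum_{i=1}^4\vartheta_i(s)\tilde F_i\Bigr)-f(x).
\]
Each $F_i$ is constant on the $i$-th quarter of a chord. For $\mu>0$,
Proposition~\ref{key} gives three relations.
\begin{itemize}
\item $[\mu\kappa,F,-G,\mu\kappa]\ge[0,F,-G,0]-\mu$. Scale $\mu$. By $(*)$,
$\kappa$ vanishes on the first or the last quarter of every chord.
\item $[\mu\kappa,G,-G,\mu\kappa]=[\mu\kappa,0,0,\mu\kappa]$, also for $\mu=0$.
Scale $G$. The contributions of the two middle quarters cancel.
\item $[\mu\kappa,0,0,\mu\kappa]=-2\mu$ for a small $\mu$ independent of $\nu$.
Scale $\mu$. All chords stay where $\kappa=1$.
\end{itemize}
By \eqref{lip}, replacing $F$ by $G$ in the first relation costs $o(1)$ as
$\nu\to\infty$. Hence $-2\mu\ge-\mu-o(1)$, a contradiction.
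\end{proof}

\begin{remark}\label{complete}
In Theorem~\ref{multi}, condition (1) on the approximants can be replaced by the
following: $H_j^\nu$ is locally $C^{1,1}$ and has a complete flow in $t_j$ when
the other times are frozen.

It suffices to compare two orderings that differ by exchanging consecutive
indices $i,j$. Join their staircases through those with the three steps
$\lambda t_ie_i$, $t_je_j$, $(1-\lambda)t_ie_i$ in place of these two. By (2),
nonconstant chords start in a compact part of the graph of $df$. By
completeness, all chords stay in a compact set, uniformly in $\lambda$. Multiply
the $H_j^\nu$ and $H_j$ by a cutoff $\rho(p)$ equal to $1$ on a large enough
ball. The approximants become admissible, while their chords and the values of
$\Omega^\nu_{ij}$ along them are unchanged. By Lemma~\ref{local}, the $u^\sigma$
are unchanged too. The computation in Proposition~\ref{path} now applies to this
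homotopy.
\end{remark}

\end{document}
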